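# The Agmon–Finsler estimate for discrete Schrödinger operators by counting walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kameoka proved a semiclassical Agmon estimate on $h\mathbb Z^d$, governed by a Finsler metric, by microlocal analysis on the torus. We deduce it from a two-line bound on the number of lattice walks between two points. The proof is self-contained. It uses no Fourier transform, quadratic form or eikonal inequality, and it never differentiates the weight. The same argument gives Kameoka's anisotropic decay estimate on $\mathbb Z^d$. Both results are obtained in every $\ell^p$ and under weaker assumptions on the potential.

## 1. Introduction

### 1.1 The theorems

For $x,y\in h\mathbb Z^d$ write $x\sim y$ if $|x-y|=h$. For a real potential $V$ set

$$
Au(x)=\sum_{y\sim x}u(y),\qquad H(h)=2d+V-A .
$$

These operators act pointwise on all lattice functions. We write $\|\cdot\|_p$ for the $\ell^p$ norm, and allow it to be $+\infty$. For $\xi,v\in\mathbb R^d$ and $t\ge0$ set

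$$
q(\xi)=4\sum_{j=1}^d\sinh^2\frac{\xi_j}{2}=\sum_{j=1}^d(2\cosh\xi_j-2),
\qquad
L_t(v)=\sup_{q(\xi)\le t}\xi\cdot v .
$$

Given a continuous $V:\mathbb R^d\to\mathbb R$ and $E\in\mathbb R$, put

$$
W=(V-E)_+,\qquad \mathcal G=\{V\le E\},\qquad \mathcal G_\delta=\{x:\operatorname{dist}(x,\mathcal G)<\delta\}.
$$

The *Agmon–Finsler length* of a $C^1$ curve $c:[0,1]\to\mathbb R^d$ is $\int_0^1L_{W(c(\tau))}(c'(\tau))\,d\tau$. Let $d_E(x)$ be the infimum of the lengths of curves from $x$ to $\mathcal G$. We assume $\mathcal G\neq\emptyset$, so that $d_E$ is finite. The set $\mathcal G$ may be unbounded.

**Theorem 1.** *Let $V$ be bounded and uniformly continuous, with $\inf_{\mathbb R^d\setminus\mathcal G_\delta}V>E$ for every $\delta>0$. Let $C_0,\delta_0>0$ and $0<\varepsilon\le1$. Then there are $C,h_0>0$, $\delta\in(0,\delta_0)$, $\chi,\tilde\chi\in C_b^\infty(\mathbb R^d;[0,1])$ and $\rho\in C^\infty(\mathbb R^d;[0,\infty))$ with*

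$$
\operatorname{supp}(1-\chi)\subset\mathcal G_\delta,\qquad
\operatorname{supp}\tilde\chi\subset\mathcal G_\delta\setminus\mathcal G_{\delta/2},\qquad
|\rho-(1-\varepsilon)d_E|\le\varepsilon,
$$

*such that*

$$
\|\chi e^{\rho/h}u\|_p\le C\|\tilde\chi u\|_p+C\|\chi e^{\rho/h}(H(h)-z)u\|_p \tag{1}
$$

*whenever $0<h<h_0$, $\operatorname{Re}z\le E+C_0h$, $1\le p\le\infty$ and $u\in\ell^p(h\mathbb Z^d)$.*

**Theorem 2.** *Let $V:\mathbb Z^d\to\mathbb R$ satisfy $\liminf_{|x|\to\infty}V(x)\ge0$. Let $H=H(1)$, $E<0$, $\rho_E=L_{|E|}$ and $0<\varepsilon<2$. Then there are $C>0$ and $\chi,\tilde\chi:\mathbb Z^d\to\{0,1\}$, with $1-\chi$ and $\tilde\chi$ finitely supported, such that*

$$
\|\chi e^{(1-\varepsilon)\rho_E}u\|_p\le C\|\tilde\chi u\|_p+C\|\chi e^{(1-\varepsilon)\rho_E}(H-z)u\|_p
$$

*whenever $\operatorname{Re}z\le E$, $1\le p\le\infty$ and $u\in\ell^p(\mathbb Z^d)$. In particular, every bounded solution of $Hu=Eu$ satisfies $|u(x)|\le C_{\varepsilon,u}\,e^{-(1-\varepsilon)\rho_E(x)}$.*

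### 1.2 Previous results

Kameoka [K, Theorem 1] proved Theorem 1 for $p=2$, $V\in C_b^\infty$ and $z$ in a bounded rectangle. He also proved Theorem 2 for $p=2$, $z$ in a bounded rectangle and $V$ extending to a smooth symbol [K, Theorem 2 and Corollary 1], and showed that the rate $\rho_E$ is optimal. (See Remark 3 for the range of $\varepsilon$.) His is the only proof I know of these statements for general $\mathcal G$ and at the optimal rate.

Following Nakamura [N], he shows by contour deformation and stationary phase that the exponentially conjugated operator is pseudodifferential. He then proves an eikonal inequality for the weight and applies Gårding inequalities. Theorem 2 needs a second symbol class and the Gauss map of $\{q=|E|\}$.

The most elementary approach to Finsler decay that I know in the literature is Agmon's energy method [A].

- Helffer and Sjöstrand [HS] used it for $d=1$.
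- Klein and Rosenberger [KR] introduced the Finsler metric for difference operators. They treated a nondegenerate well, in a bounded region where the distance is $C^2$.
- Klein, Léonard and Rosenberger [KLR] allowed Lipschitz distances, for jump processes on $\mathbb R^d$ in a bounded region containing one nondegenerate well.

The last two papers cover more general operators. Near the well their estimates are finer than (1), and we do not recover them.

The energy method rests on an identity for the conjugated quadratic form [KLR, Lemma 2.1]. In our setting it reduces the problem to the positivity of

$$
V(x)-E-\sum_{y\sim x}\Big(\cosh\frac{\rho(x)-\rho(y)}h-1\Big).
$$

To get this positivity from the metric, one proves the eikonal inequality $q(\nabla d_E)\le W$, passes to a smooth weight that nearly preserves it, and compares difference quotients with the gradient.

Other lattice estimates, proved by pseudodifferential methods, are in [R, RR]. Agmon estimates on general graphs, in terms of other metrics, are in [KP, St].

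### 1.3 What is new

The contribution is the proof. We iterate the equation a fixed large number $N$ of times and count walks. The Finsler norm $L_t$ appears directly in the count. Each step gains a factor $\kappa<1$, while a crude sum over the endpoints loses only $(2N+1)^d$.

As a result, the only geometric input is that a distance is at most the length of a straight segment. This removes the microlocal analysis of [K]. It also removes the form identity, the eikonal inequality and the Taylor expansion that the energy method would need. Remark 1 shows that the energy method cannot run directly on the same input.

A single proposition gives both theorems. The extensions to all $p$, to nonsmooth $V$ and to a half-plane of $z$ need no extra argument.

The ingredients are classical. The walk bound (4) below is the Cramér–Chernoff exponential moment bound [C]. The role of an anisotropic norm in the decay of the free lattice Green function is well known; see [MS]. Steinerberger [St] iterates the eigenvalue equation along paths in graphs. Letting an exponential gain beat a polynomial loss on one fixed scale is familiar from finite-size criteria such as Simon's [Si]. No result from these papers is used below.

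## 2. One estimate on the lattice

The power series of $\cosh$ gives $q(\xi)\ge|\xi|^2$ and $q(\theta\xi)\le\theta q(\xi)$ for $0\le\theta\le1$. Also, $q$ is even. Hence $L_t$ is a seminorm, is nondecreasing in $t$, and satisfies

$$
L_t(v)\le\sqrt t\,|v|,\qquad \theta L_t(v)\le L_{\theta t}(v)\quad(0\le\theta\le1). \tag{2}
$$

Given $\gamma>0$ and $T\ge0$, put $\kappa=\dfrac{2d+T}{2d+T+\gamma}<1$. Fix an integer $N=N(d,\gamma,T)\ge1$ such that

$$
(2N+1)^d\kappa^N\le\tfrac12 . \tag{3}
$$

**Proposition.** *Let $h>0$, $z\in\mathbb C$, $V,\rho:h\mathbb Z^d\to\mathbb R$ and $\chi,\tilde\chi:h\mathbb Z^d\to[0,1]$. Assume the following.*

**(a)** *For each $x$ with $\chi(x)\ne0$ there is $t\in[0,T]$ such that, for all lattice points $y$ with $|y-x|\le Nh$,*

$$
V(y)-\operatorname{Re}z\ge t+\gamma\qquad\text{and}\qquad|\rho(x)-\rho(y)|\le L_t(x-y).
$$

**(b)** *If $x\sim y$ and $\chi(x)\neq\chi(y)$, then $\rho(x)\le0$ and $\tilde\chi(y)=1$.*

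*Then (1) holds for all $1\le p\le\infty$ and $u\in\ell^p(h\mathbb Z^d)$, with $C=4dN(2N+1)^d$.*

*Proof.* Since $L_t$ is homogeneous, rescaling the lattice and replacing $\rho$ by $\rho(h\,\cdot)/h$ reduces us to $h=1$. We may also assume that $\rho$ is bounded above. Indeed, $\min(\rho,M)$ satisfies (a) and (b), and we can let $M\to\infty$ in (1) by monotone convergence.

*Step 1: count walks.* The matrix entry $A^n(x,y)$ is the number of $n$-step walks from $x$ to $y$. It is nonnegative and vanishes for $|x-y|>n$. Since $A$ multiplies the function $x\mapsto e^{\xi\cdot x}$ by $2d+q(\xi)$,

$$
\sum_yA^n(x,y)\,e^{\xi\cdot(y-x)}=(2d+q(\xi))^n .
$$

Keep one term of the sum and take the supremum over $q(\xi)\le t$. This gives

$$
A^n(x,y)\,e^{L_t(x-y)}\le(2d+t)^n. \tag{4}
$$

*Step 2: iterate the equation.* Put $w=\chi u$ and $f=(H-z)w$, so that $(2d+V-z)w=Aw+f$. Fix $x$ with $\chi(x)\ne0$, take $t$ from (a), and put $a=2d+t+\gamma$. On the ball $|y-x|\le N$ we have $|2d+V(y)-z|\ge a$, and therefore

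$$
|w|\le a^{-1}A|w|+a^{-1}|f|
$$

there. Walks from $x$ with at most $N$ steps stay in this ball, so we may apply the inequality $N$ times:

$$
|w(x)|\le a^{-N}(A^N|w|)(x)+\sum_{n=0}^{N-1}a^{-n-1}(A^n|f|)(x).
$$

By (a), (4) and $(2d+t)/a\le\kappa$, we have

$$
e^{\rho(x)}a^{-n}A^n(x,y)\le\kappa^ne^{\rho(y)}\qquad(|y-x|\le N).
$$

Since $a\ge1$ and $\kappa\le1$, it follows that

$$
e^{\rho(x)}|w(x)|\le\sum_{|y-x|\le N}e^{\rho(y)}\big(\kappa^N|w(y)|+N|f(y)|\big). \tag{5}
$$

If $\chi(x)=0$, the left side vanishes. So (5) holds for every $x$.

*Step 3: take norms.* The right side of (5) is a sum of at most $(2N+1)^d$ translates of one function. By the triangle inequality and (3),

$$
\|e^\rho w\|_p\le\tfrac12\|e^\rho w\|_p+N(2N+1)^d\|e^\rho f\|_p .
$$

The left side is finite because $\rho$ is bounded above. Hence $\|e^\rho w\|_p\le2N(2N+1)^d\|e^\rho f\|_p$. Finally,

$$
f(x)=\chi(x)\,(H-z)u(x)+\sum_{y\sim x}\big(\chi(x)-\chi(y)\big)u(y),
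$$

so (b) gives $e^\rho|f|\le\chi e^\rho|(H-z)u|+A|\tilde\chi u|$. As $A$ has norm at most $2d$ on $\ell^p$, this proves (1). ∎

## 3. Proof of Theorem 1

Adding a straight segment to a curve that ends in $\mathcal G$ shows that

$$
|d_E(x)-d_E(y)|\le L_t(x-y)\quad\text{if }W\le t\text{ on the segment }[x,y]. \tag{6}
$$

(The joined curve is made $C^1$ by reparametrising it to stop at the junction, which does not change its length.) Put $B=\sup W$. By (2) and (6), $d_E$ is $\sqrt B$-Lipschitz. It vanishes on $\mathcal G$.

**Constants.** Put $\theta=1-\varepsilon$. Choose, in this order:

- $\delta\in(0,\delta_0)$ with $\sqrt B\,\delta\le\varepsilon/2$, so that $d_E\le\varepsilon/2$ on $\mathcal G_\delta$;
- $\gamma>0$ with $\varepsilon(V-E)\ge4\gamma$ outside $\mathcal G_{\delta/2}$;
- $r\in(0,\delta/16)$ with $|V(x)-V(y)|\le\gamma$ whenever $|x-y|\le2r$.

Let $T=B+\gamma$, take $N$ from (3), and put $h_0=\min(r/N,\gamma/C_0)$.

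**Cutoffs and weight.** Let $\psi\ge0$ be smooth, supported in $\{|v|\le r\}$, with integral $1$. Put $s(x)=\operatorname{dist}(x,\mathcal G)-\frac34\delta$ and

$$
\chi=\psi*\mathbf 1_{\{s\ge0\}},\qquad
\tilde\chi=\psi*\mathbf 1_{\{|s|\le3r\}},\qquad
\rho=\theta\,\psi*(d_E-\varepsilon/2)_+ .
$$

Then $\chi,\tilde\chi\in C_b^\infty(\mathbb R^d;[0,1])$, the weight $\rho$ is smooth and nonnegative, and

$$
|\rho-\theta d_E|\le\varepsilon/2+\sqrt B\,r\le\varepsilon .
$$

Since $s$ is $1$-Lipschitz and $4r<\delta/4$, we have:

- $\chi=0$ where $s<-r$, and $\chi=1$ where $s>r$;
- $\tilde\chi=1$ where $|s|\le2r$, and $\tilde\chi=0$ where $|s|>4r$;
- $\rho=0$ where $s\le2r$, because $\{s\le3r\}\subset\mathcal G_\delta$.

The support conditions of the theorem follow, since $\mathcal G_\delta=\{s<\delta/4\}$ and $\mathcal G_{\delta/2}=\{s<-\delta/4\}$.

Let $0<h<h_0$ and $\operatorname{Re}z\le E+C_0h$. Then $Nh\le r$ and $\operatorname{Re}z\le E+\gamma$. It remains to check the two hypotheses of the Proposition.

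**Hypothesis (a).** Let $\chi(x)\ne0$. Then $x\notin\mathcal G_{\delta/2}$, so $W(x)=V(x)-E$ and $\varepsilon W(x)\ge4\gamma$. Put $t=\theta(W(x)+\gamma)\in[0,T]$, and let $|y-x|\le r$. Then

$$
V(y)-\operatorname{Re}z\ge W(x)-2\gamma\ge\theta W(x)+2\gamma\ge t+\gamma .
$$

For $|v|\le r$, the segment $[x-v,y-v]$ lies within distance $2r$ of $x$, so $W\le W(x)+\gamma$ on it. By (6) and (2),

$$
|\rho(x)-\rho(y)|\le\theta\int\psi(v)\,|d_E(x-v)-d_E(y-v)|\,dv\le\theta L_{W(x)+\gamma}(x-y)\le L_t(x-y).
$$

**Hypothesis (b).** Let $x\sim y$, so that $|s(x)-s(y)|\le r$. If $|s|>2r$ at either point, then $\chi$ equals $0$ at both or $1$ at both. Thus $\chi(x)\ne\chi(y)$ forces $|s(x)|,|s(y)|\le2r$. Hence $\rho(x)=0$ and $\tilde\chi(y)=1$.

The Proposition now gives (1), with $C$ independent of $h$, $z$, $p$ and $u$. ∎

## 4. Proof of Theorem 2

Put

$$
\theta=|1-\varepsilon|<1,\qquad t=T=\theta|E|,\qquad \gamma=(1-\theta)|E|/2,
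$$

and take $N$ from (3). Choose $R>N$ such that $V(y)\ge-\gamma$ for $|y|>R-N$. With $b=\sqrt{|E|}\,(R+1)$, set

$$
\chi=\mathbf 1_{\{|x|>R\}},\qquad\tilde\chi=\mathbf 1_{\{|x|\le R+1\}},\qquad\rho=(1-\varepsilon)\rho_E-b .
$$

If $|x|>R$ and $|y-x|\le N$, then $V(y)-\operatorname{Re}z\ge|E|-\gamma=t+\gamma$. Since $\rho_E=L_{|E|}$ is a seminorm, (2) gives

$$
|\rho(x)-\rho(y)|\le\theta L_{|E|}(x-y)\le L_t(x-y).
$$

This is (a). If $x\sim y$ and $\chi(x)\ne\chi(y)$, then $|x|,|y|\le R+1$. So $\tilde\chi(y)=1$, and $\rho(x)\le0$ by (2). This is (b).

Apply the Proposition with $h=1$ and multiply by $e^b$ to obtain the estimate. For the last assertion, take $p=\infty$ and $z=E$, and enlarge the constant to cover the finitely many points where $\chi=0$. ∎

## 5. Remarks

**Remark 1 (why several steps are used).** Hypothesis (a) does not imply the positivity on which the energy method relies. Take $h=1$ and $V-z\equiv t+\gamma$, where $t=2\cosh\alpha-2$ and $\alpha>0$. Let $\rho=\alpha$ on odd sites and $\rho=0$ on even sites. Since $L_t(v)\ge\alpha\max_j|v_j|$, hypothesis (a) holds everywhere. But the self-adjoint part of $e^\rho(H-z)e^{-\rho}$ is

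$$
2d+t+\gamma-(\cosh\alpha)A .
$$

Its spectrum starts at $\gamma-(d-1)t$, which is negative for $d\ge2$ and small $\gamma$. So positivity requires more information about the weight than a metric Lipschitz bound. The $N$-step argument does not.

**Remark 2 (no smoothing of the weight is needed).** We mollified $\rho$ only because Theorem 1 asks for a smooth weight. The same proof gives (1) with $\rho=(1-\varepsilon)(d_E-\varepsilon/2)_+$.

**Remark 3 (the range of $\varepsilon$).** The statements in [K] say "any $\varepsilon>0$", with small $\varepsilon$ intended. Some upper bound is necessary.

In Theorem 1 with $\varepsilon>1$, the conditions on $\rho$ force $(\varepsilon-1)d_E\le\varepsilon$, which fails when $d_E$ is unbounded. When this inequality does hold, the weight $\rho=0$ from our case $\varepsilon=1$ works.

Theorem 2 is false at $\varepsilon=2$. Take $d=1$, $V=0$, $z=E$ and $p=2$, so that $\rho_E(x)=\alpha|x|$ with $2\cosh\alpha-2=|E|$. For $u_n(x)=e^{\alpha n-\alpha|x-n|}$, the right side of the estimate stays bounded as $n\to\infty$, while the left side grows like $\sqrt n$.
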